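\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{PROPOSITION}[section]
\newtheorem{lemma}{LEMMA}[section]
\newtheorem{cor}{COROLLARY}[section]
\newtheorem{thm}{THEOREM}[section]
\theoremstyle{definition}
\newtheorem{assmpn}{Assumption}[section]
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{Necessary and Sufficient Conditions for Convergence of the Space-Time Current of Independent Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kumar proved a functional central limit theorem for the space-time current of independent random walks on $\Z$, assuming exponential moments for the jumps and independent initial occupation variables with twelve moments. We show that for i.i.d.\ initial data the theorem holds if and only if both the jumps and the occupation variables have two moments. For arbitrarily dependent initial data that obey a growth bound, and for jumps attracted to any stable law of index in $(1,2]$, the current has a continuous scaling limit if and only if the initial height function has one. Finally, we determine which fixed configurations with an asymptotic density satisfy the functional limit theorem. The criterion involves an iterated logarithm. For i.i.d.\ data it holds almost surely exactly when $E[\eta\log\log(\eta+16)]<\infty$.
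\end{abstract}

\section{Introduction}

A universal scaling limit should depend on the microscopic model only through a few parameters, and ideally it should hold whenever these parameters are finite. We study this question for the particle current of independent random walks on $\Z$.

If the walks have mean velocity $v$, the macroscopic density solves $\partial_tu+v\,\partial_xu=0$. The net current across a characteristic of this equation during a time of order $n$ fluctuates on the scale $n^{1/4}$. Sepp\"al\"ainen \cite{S05} found its Gaussian limit as a process in time; related results for colliding particles go back to \cite{DGL}. Kumar \cite{K} let the starting point of the characteristic vary on the scale $\sqrt n$ and proved convergence of the resulting two-parameter process. The limit involves only the first two moments of the jumps and of the initial occupation variables. The theorem, however, assumes exponential moments for the former, and independence and twelve moments for the latter.

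For finite-dimensional distributions less is known to suffice. The survey \cite{S10} obtains them for i.i.d.\ occupation variables of finite variance and discrete-time walks of finite range, and refers to \cite{K} for the process level. There are finite-dimensional limits in random environments \cite{PS,JRS}, and strongly mixing initial data have been treated for the related harness process \cite{SZ}. For symmetric stable motions and symmetric long jumps in equilibrium, finite-dimensional convergence to fractional Brownian motion appears in \cite{G,J}. To our knowledge, \cite{K} is still the strongest process-level result for the space-time current of independent walks on $\Z$.

In this paper we replace its hypotheses by necessary and sufficient conditions. For i.i.d.\ data these are the two second moments (Theorem \ref{iid}), and for independent arrays the Lindeberg condition takes the place of twelve moments (Corollary \ref{indep}). Sufficiency comes from Theorem \ref{main}, which needs neither independence nor moments of the initial data and allows jumps of infinite variance. That theorem rests on an exact criterion for fixed initial configurations (Theorem \ref{fixed}). One might expect a law of large numbers for the configuration to be enough there. It is enough for finite-dimensional distributions, but not for tightness.

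Section \ref{sec:model} contains the model and the results. Section \ref{sec:fdd} treats finite-dimensional distributions, Section \ref{sec:tight} proves tightness and Theorem \ref{main}, and Section \ref{sec:nec} proves the remaining necessity statements. Tightness in \cite{K} comes from a moment criterion for increments. We instead condition on the initial configuration and regard the current as an empirical process. We apply chaining with brackets, a method due to Dudley \cite{D} and Ossiander \cite{O}, separately in space-time boxes that shrink as time approaches zero.

\section{Model and results}\label{sec:model}

\subsection{Independent random walk model}

Let $p$ be a probability on $\Z$ with $p(0)<1$ and $\sum_x|x|p(x)<\infty$. Put
\[v=\sum_xxp(x),\qquad \kappa_2=\sum_xx^2p(x)\in(0,\infty].\]
Let $X$ be the continuous-time walk from $0$ that jumps by $x$ at rate $p(x)$, and let $\xi(t)=X(t)-vt$. Except in Theorem \ref{iid} we assume the following.

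\begin{assmpn}\label{A1}
There are $\alpha\in(1,2]$, a nondegenerate mean zero $\alpha$-stable L\'evy process $L$, and a positive function $a$ such that $\xi(t)/a(t)$ converges in law to $L(1)$ as $t\to\infty$.
\end{assmpn}

The function $a$ is regularly varying of index $1/\alpha$. We take it to be an increasing homeomorphism of $[0,\infty)$ with $a(1)=1$, and write $a_n=a(n)$. If $\kappa_2<\infty$ the assumption holds, and we always take $a(t)=\sqrt t$, so that $L$ is Brownian motion with variance parameter $\kappa_2$.

In the $n$th system, $\eta^n(m)$ particles start at site $m$. Their displacements $X_{m,j}(\cdot)-m$ are independent copies of $X$, independent of $\eta^n$. With $[\,\cdot\,]$ the floor function, the current is
\begin{equation}\label{Y}
Y_n(t,r)=\sum_{m\in\Z}\sum_{j=1}^{\eta^n(m)}\Bigl(\ind\{X_{m,j}(nt)\le[nvt]+[ra_n]\}-\ind\{m\le[ra_n]\}\Bigr)
\end{equation}
for $t\ge0$ and $r\in\R$. When $a_n=\sqrt n$ this is the process of \cite{K}.

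For a function $u$ on $\Z$ and $I\subset\R$, write $u(I)=\sum_{m\in I\cap\Z}u(m)$. A sequence of functions $u^n\ge0$ \emph{has density} $\rho\in[0,\infty)$ if $a_n^{-1}u^n((xa_n,ya_n])\to\rho(y-x)$ for all $x<y$.

\subsection{Distributional limit}

For random functions on $[0,\infty)\times\R$ or on $\R$, we write $F_n\Rightarrow F$ if $F$ is continuous, the finite-dimensional distributions converge, and
\begin{equation}\label{mod}
\lim_{\delta\to0}\limsup_{n\to\infty}P\Bigl(\sup_{x,y\in Q,\ |x-y|\le\delta}|F_n(x)-F_n(y)|>\eps\Bigr)=0
\end{equation}
for every $\eps>0$ and every compact rectangle $Q$. For c\`adl\`ag fields with a continuous limit, this is equivalent to weak convergence on each rectangle in the Skorohod space $D_2$ used in \cite{K}; see \cite{BW}.

Let $M$ be the mean zero Gaussian field with covariance
\begin{equation}\label{Gamma}
\begin{split}
EM(s,q)M(t,r)&=\int_\R\Cov\bigl(\ind\{x+L(s)\le q\},\ind\{x+L(t)\le r\}\bigr)\,dx\\
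&=\tfrac12E|q-r-L(s)+L'(t)|-\tfrac12E|q-r-L(s)+L(t)|,
\end{split}
\end{equation}
where $L'$ is an independent copy of $L$. The second line follows from $x\wedge y=(x+y-|x-y|)/2$. The variance of $M(s,q)-M(t,r)$ is at most $|q-r|+C|t-s|^{1/\alpha}$, so we may take $M$ continuous. Put $P_th(r)=Eh(r-L(t))$.

Given deterministic profiles $\rho^n:\Z\to[0,\infty)$, define the rescaled initial height function by $H_n(0)=0$ and
\[H_n(y)-H_n(x)=a_n^{-1/2}(\eta^n-\rho^n)\bigl((xa_n,ya_n]\bigr),\qquad x<y.\]
The mean current generated by $\rho^n$ is
\[c_n(t,r)=\sum_m\rho^n(m)\bigl(P(m+\xi(nt)\le[ra_n])-\ind\{m\le[ra_n]\}\bigr).\]
If $\rho^n=E\eta^n$, then $c_n=EY_n$. If $\rho^n\equiv\rho_0$, then $c_n=\rho_0([nvt]-nvt)$ is bounded and can be ignored.

\begin{assmpn}\label{A2}
The profiles $\rho^n$ are uniformly bounded and have density $\rho_0$. For some $\gamma\in(0,1)$, the variables $K_n=\sup_x|H_n(x)|/(1+|x|)^\gamma$ are finite and form a tight sequence.
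\end{assmpn}

By Markov's inequality on dyadic scales, the second condition holds with $\gamma=3/4$ whenever
\begin{equation}\label{maxineq}
E\sup_{|x|\le R}|H_n(x)|\le C\sqrt R\qquad\text{for all $n$ and all }R\ge1.
\end{equation}
Some restriction at infinity is unavoidable. A large enough pile of particles at distance $a_n\log n$ can dominate the current without affecting the limit of $H_n$.

\begin{thm}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, the fields $Z_n=a_n^{-1/2}(Y_n-c_n)$ converge to a continuous limit if and only if the processes $H_n$ do. If $H_n\Rightarrow H$, then $Z_n\Rightarrow Z$, where
\begin{equation}\label{Z}
Z(t,r)=P_tH(r)-H(r)+\sqrt{\rho_0}\,M(t,r)
\end{equation}
and $M$ is independent of $H$. The law of $Z$ determines the law of $H$.
\end{thm}

Suppose that $H=\sqrt{v_0}\,B$ for a two-sided Brownian motion $B$. Then the covariance of $P_sH(q)-H(q)$ and $P_tH(r)-H(r)$ is
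\[\tfrac{v_0}2\bigl(E|x-L(s)|+E|x+L'(t)|-E|x-L(s)+L'(t)|-|x|\bigr),\qquad x=q-r.\]
If $v_0=\rho_0$, as for i.i.d.\ Poisson data, it follows that $Z(\cdot,r)$ is fractional Brownian motion with Hurst parameter $1/(2\alpha)$. If $\kappa_2<\infty$, put $\Psi_t=E(L(t)-|x|)^+$, so that $E|x+L(t)|=|x|+2\Psi_t$. For any $v_0$ we then get
\begin{equation}\label{cov}
EZ(s,q)Z(t,r)=\rho_0(\Psi_{t+s}-\Psi_{|t-s|})+v_0(\Psi_s+\Psi_t-\Psi_{t+s}),
\end{equation}
which is the covariance in \cite[Theorem 2.1]{K}.

For an example with dependence, let $\eta^n=\eta$ be stationary, ergodic and square integrable with mean $\rho_0$, and put $S_N=\eta((0,N])-\rho_0N$. If
\[\sum_NN^{-3/2}\bigl\|E(S_N\mid\eta(m),\,m\le0)\bigr\|_2<\infty,\]
then by \cite{PU} the bound \eqref{maxineq} holds and $H_n\Rightarrow\sqrt{v_0}\,B$ with $v_0=\lim ES_N^2/N$. Thus Theorem \ref{main} applies. For independent data it gives the following.

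\begin{cor}\label{indep}
Let $\kappa_2<\infty$. For each $n$ let the $\eta^n(m)$ be independent, with $\sup_{n,m}E\eta^n(m)^2<\infty$. Suppose that the means $\rho^n(m)$ have density $\rho_0$ and the variances have density $v_0$.

{\rm(a)} The fields $n^{-1/4}(Y_n-EY_n)$ converge to the mean zero Gaussian field with covariance \eqref{cov} if and only if, for all $S,\eps>0$,
\begin{equation}\label{lind}
n^{-1/2}\sum_{|m|\le S\sqrt n}E\bigl[\eta^n(m)^2;\ \eta^n(m)>\eps n^{1/4}\bigr]\to0.
\end{equation}

{\rm(b)} Suppose that for some positive integers $l_n=o(n^{1/4})$,
\begin{equation}\label{block}
\sup_{|m|\le w_n}\Bigl|\frac1{l_n}\sum_{j=1}^{l_n}\rho^n(m+j)-\rho_0\Bigr|=o(n^{-1/4}).
\end{equation}
Here either $w_n=n^{3/4}$, or $\sum|x|^{5/2}p(x)<\infty$ and \eqref{block} holds with $w_n=A\sqrt{n\log n}$ for every $A$. Then $n^{-1/4}EY_n\to0$ locally uniformly.
\end{cor}

The hypotheses of \cite[Theorem 2.1]{K} imply those of the corollary, including \eqref{lind} and the second alternative in (b). That theorem is therefore a special case. The exponent $5/2$ is needed only because the window $A\sqrt{n\log n}$ is short, and we show at the end of Section \ref{sec:nec} that it cannot be lowered for this window. For i.i.d.\ data there is no centering problem, and the answer is complete.

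\begin{thm}\label{iid}
Let $\eta^n=\eta$ be i.i.d.\ with $P(\eta(0)\ge1)>0$, and take $a_n=\sqrt n$ in \eqref{Y}. Assume only that the sums \eqref{Y} almost surely have finitely many nonzero terms, as they do when $E\eta(0)<\infty$. The following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\kappa_2<\infty$ and $E\eta(0)^2<\infty$;
\item[\rm(b)] $n^{-1/4}Y_n$ converges to a continuous field;
\item[\rm(c)] $n^{-1/4}(Y_n(1,0)-d_n)$ is tight for some constants $d_n$.
\end{enumerate}
In this case the limit is the mean zero Gaussian field with covariance \eqref{cov}, where $\rho_0=E\eta(0)$ and $v_0=\Var\eta(0)$.
\end{thm}

\subsection{Results for fixed initial configurations}

The fluctuations created by the dynamics are described by
\[M_n=a_n^{-1/2}\bigl(Y_n-E[Y_n\mid\eta^n]\bigr).\]

\begin{assmpn}\label{A3}
The configurations $\eta^n$ are deterministic and have density $\rho_0$. There is a constant $C$ such that $\eta^n([-R,R])\le CR$ for all $n$ and all $R\ge a_n$.
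\end{assmpn}

For $S>0$ and $0<\delta\le1/16$ define
\[\omega_n(\delta,S)=\max_I\ \frac{\eta^n(I)}{a_n}\,\log\log\frac{a_n}{|I|}.\]
The maximum is over intervals of integers $I\subset[-Sa_n,Sa_n]$ whose cardinality satisfies $1\le|I|\le\delta a_n$.

\begin{thm}\label{fixed}
Under Assumptions \ref{A1} and \ref{A3}, the finite-dimensional distributions of $M_n$ converge to those of $\sqrt{\rho_0}\,M$. Moreover, $M_n\Rightarrow\sqrt{\rho_0}\,M$ if and only if
\begin{equation}\label{LL}
\lim_{\delta\to0}\limsup_{n\to\infty}\omega_n(\delta,S)=0\qquad\text{for every }S>0.
\end{equation}
\end{thm}

For example, let $\kappa_2<\infty$, put one particle at each site, and add $b_n$ particles at the origin. If $b_n=o(\sqrt n)$, the extra particles do not affect the finite-dimensional limits of $M_n$. Yet the process converges only if $b_n=o(\sqrt n/\log\log n)$. The reason is that the pile produces a fresh fluctuation of size $\sqrt{b_n}$ on each dyadic time scale, and the number of these scales is of order $\log n$.

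\begin{cor}\label{quenched}
Let Assumption \ref{A1} hold, and let $\eta^n=\eta$ be stationary and ergodic with mean $\rho_0<\infty$. If
\begin{equation}\label{LlogL}
E\bigl[\eta(0)\log\log(\eta(0)+16)\bigr]<\infty,
\end{equation}
then $M_n\Rightarrow\sqrt{\rho_0}\,M$ conditionally on $\eta$, for almost every $\eta$. If $\eta$ is i.i.d.\ and \eqref{LlogL} fails, then this convergence fails for almost every $\eta$.
\end{cor}

The closest precedent we know for Theorem \ref{fixed} is due to Kuelbs, Kurtz and Zinn \cite{KKZ}. They showed that the time-dependent empirical process of i.i.d.\ Brownian motions violates the uniform central limit theorem when the motions start at one point, and satisfies it when the starting law has a bounded density. Condition \eqref{LL} locates the boundary between these two kinds of behavior for the current.

\section{Weak convergence of finite-dimensional distributions}\label{sec:fdd}

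We first list the classical facts that we use about a single walk. Constants $c,C\in(0,\infty)$ may change from line to line and never depend on $n$. Let $\tau$ be the inverse function of $a$, and fix
\[1<\theta<\theta'<\alpha,\qquad\sigma=1-\theta/\theta'.\]
Since $1/\alpha\in[1/2,1)$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give
\begin{equation}\label{potter}
c\,\frac st\le\frac{a(s)}{a(t)}\le C\Bigl(\frac st\Bigr)^{1/3}\qquad(1\le s\le t).
\end{equation}
In particular, $\tau(\ell)\le C\ell^3$ for $\ell\ge1$. Normalized sums attracted to an $\alpha$-stable law have bounded moments of each order below $\alpha$ \cite[Lemma 5.2.2]{IL}. Together with Doob's inequality this gives
\begin{equation}\label{mom}
E\sup_{s\le t}|\xi(s)|^{\theta'}\le Ca(t)^{\theta'}\qquad(t\ge1).
\end{equation}
It follows that $\xi(nt_n)/a_n\to L(t)$ in law whenever $t_n\to t\ge0$. By independence of increments, the finite-dimensional distributions of $\xi(n\,\cdot)/a_n$ converge to those of $L$.

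The variable $L(1)$ has a smooth unimodal density $\phi$, and its support is $\R$ because $\alpha>1$; see \cite{Sato}. Let $d\Z$ be the group generated by the support of $p$. Gnedenko's local limit theorem \cite[Theorem 4.2.1]{IL} states that
\begin{equation}\label{llt}
\sup_{x\in d\Z}\bigl|a_nP(X(n)=x)-d\,\phi\bigl((x-nv)/a_n\bigr)\bigr|\to0.
\end{equation}
The largest atom of $X(t)$ is nonincreasing in $t$, so
\begin{equation}\label{conc}
\sup_xP(X(t)=x)\le\frac C{a(t)\vee1}\qquad(t\ge0).
\end{equation}

For integers $m$ and $k$, the events $\{m+X(t)\le[vt]+k\}$ and $\{m+\xi(t)\le k\}$ coincide. We use this without further comment. Under Assumption \ref{A3}, summation over dyadic shells gives
\begin{equation}\label{tail}
a_n^{-1}\sum_{|m|>Ra_n}\eta^n(m)(|m|/a_n)^{-\theta}\le CR^{1-\theta}\qquad(R\ge1).
\end{equation}
By \eqref{mom} and \eqref{tail}, the number of particles that contribute to \eqref{Y} somewhere on a given compact rectangle has finite mean.

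\begin{prop}\label{fdd}
Under Assumptions \ref{A1} and \ref{A3}, the finite-dimensional distributions of $M_n$ converge to those of $\sqrt{\rho_0}\,M$.
\end{prop}

\begin{proof}
A linear combination of values of $M_n$ is a sum of independent centered variables, each bounded by $Ca_n^{-1/2}$. By the Lindeberg--Feller theorem it suffices to check the covariances. Both fields vanish at time zero, so let $s,t>0$.

Put $\mu_n=a_n^{-1}\sum_m\eta^n(m)\delta_{m/a_n}$. Then $EM_n(s,q)M_n(t,r)=\int\psi_n\,d\mu_n$, where
\[\psi_n(x)=\Cov\bigl(\ind\{xa_n+\xi(ns)\le[qa_n]\},\ind\{xa_n+\xi(nt)\le[ra_n]\}\bigr).\]
Since $L(s)$ and $L(t)$ have no atoms, $\psi_n$ converges locally uniformly to the continuous integrand in \eqref{Gamma}. The measures $\mu_n$ converge vaguely to $\rho_0\,dx$. Finally, $|\psi_n(x)|\le C(1+|x|)^{-\theta}$ by \eqref{mom}, so \eqref{tail} controls the tails of the integrals.
\end{proof}

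\section{Tightness and completion of the proof of Theorem \ref{main}}\label{sec:tight}

We begin with a bracketing inequality of the type found in \cite{D,O}, and include its short proof. Let $(\zeta_i)$ be countably many independent random elements of a measurable space. Write
\[\nu f=\sum_iEf(\zeta_i),\qquad\G f=\sum_i\bigl(f(\zeta_i)-Ef(\zeta_i)\bigr)\]
whenever $\nu|f|<\infty$. A \emph{$u$-bracket} is a set $\{f:g\le f\le h\}$, where $g\le h$ are $\nu$-integrable functions with values in $[-1,1]$ and $\nu(h-g)\le u$.

\begin{prop}\label{chain}
Let $A,D\ge1$. Suppose that for each $u\in[1,A]$ the class $\mathcal F$ of measurable functions is covered by at most $(2A/u)^D$ $u$-brackets. Let $1\le V\le A$ and $y\ge1$. Outside an event of probability at most $7e^{-y}$, all $f,f'\in\mathcal F$ with $\nu|f-f'|\le V$ satisfy
\[|\G f-\G f'|\le C_D\Bigl(\sqrt{V(y+\log(2A/V))}+(y+\log2A)\log2A\Bigr).\]
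\end{prop}

\begin{proof}
Put $u_j=2^{-j}V$ for $0\le j\le J=[\log_2V]$. Fix a cover by $u_j$-brackets as in the hypothesis, and for each $f$ choose a bracket $[g_j(f),h_j(f)]$ of this cover that contains $f$. Consider the following functions:
\begin{itemize}
\item at level $0$, the differences $g_0(f)-g_0(f')$ with $\nu|f-f'|\le V$;
\item at level $j\ge1$, the differences $g_j(f)-g_{j-1}(f)$;
\item at level $J$, in addition, the differences $h_J(f)-g_J(f)$.
\end{itemize}
Level $j$ has at most $2(2A/u_j)^{2D}$ functions $g$, each with $|g|\le2$ and $\nu|g|\le3u_j$. For each of them, Bernstein's inequality gives
\[P\bigl(|\G g|>C(\sqrt{u_jz_j}+z_j)\bigr)\le2e^{-z_j},\qquad z_j=y+j+2D\log(2A/u_j).\]
These exceptional events have total probability at most $4\sum_je^{-y-j}\le7e^{-y}$.

Since $0\le f-g_J(f)\le h_J(f)-g_J(f)$, we also have
\[|\G f-\G g_J(f)|\le|\G(h_J(f)-g_J(f))|+u_J,\]
and $u_J<2$. Off the exceptional events, telescoping therefore bounds $|\G f-\G f'|$ by $C\sum_{j\le J}(\sqrt{u_jz_j}+z_j)$. Summing over $j$ gives the result.
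\end{proof}

Now fix a configuration $\eta=\eta^n$ as in Assumption \ref{A3}. Let $\zeta_i=(m_i,\xi_i)$ consist of the starting site and the centered displacement of particle $i$. For $z\in\R$, $\ell\ge1$ and $\lambda\in(0,1)$, define a box and a weighted mass by
\begin{align*}
\mathcal B(z,\ell,\lambda)&=\{(t,k)\in[0,\infty)\times\Z:\ |k-z|\le\ell,\ \lambda\ell\le a(t)\vee1\le\ell\},\\
W(z,\ell)&=\sum_m\eta(m)\bigl(1+|m-z|/\ell\bigr)^{-\theta}.
\end{align*}
Let $f_{t,k}(m,\xi)=\ind\{m+\xi(t)\le k\}-\ind\{m\le z\}$. The second indicator disappears on centering, so for any $z$,
\[M_n(t,r)=a_n^{-1/2}\,\G f_{nt,[ra_n]}.\]

\begin{lemma}\label{brackets}
Write $\mathcal B=\mathcal B(z,\ell,\lambda)$ and $W=W(z,\ell)$. There is a constant $C_\lambda$, independent of $\eta$, $z$ and $\ell$, with the following properties.

{\rm(a)} If $0<\delta\le1$ and $(t,k),(t',k')\in\mathcal B$ satisfy $|t-t'|\le\delta\tau(\ell)$ and $|k-k'|\le\delta\ell$, then
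\[\nu|f_{t,k}-f_{t',k'}|\le C_\lambda(\delta^{1/3}+\ell^{-1})^\sigma W.\]

{\rm(b)} The class $\mathcal F=\{f_{t,k}:(t,k)\in\mathcal B\}\cup\{0\}$ satisfies the hypothesis of Proposition \ref{chain} with $D=9/\sigma$ and any $A\ge1\vee C_\lambda W$. Also $\nu|f|\le C_\lambda W$ for all $f\in\mathcal F$.
\end{lemma}

\begin{proof}
If $|m-z|>2\ell$ and $f_{t,k}(m,\xi)\ne0$ for some $(t,k)\in\mathcal B$, then $\sup_{t\le\tau(\ell)}|\xi(t)|\ge|m-z|/2$. By \eqref{mom} we get, for all $m$,
\begin{equation}\label{env}
E\sup_{\mathcal B}|f_{t,k}(m,\xi)|\le C(1+|m-z|/\ell)^{-\theta'}.
\end{equation}
For $G\subset\mathcal B$, let $\pi(G)$ be the supremum over $m$ of the probability that $(t,k)\mapsto f_{t,k}(m,\xi)$ is not constant on $G$. Combining \eqref{env} with $x\wedge y\le x^\sigma y^{1-\sigma}$, we obtain
\begin{equation}\label{interp}
\nu\Bigl(\sup_Gf_{t,k}-\inf_Gf_{t,k}\Bigr)\le C\pi(G)^\sigma W.
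\end{equation}

Suppose that $G$ has diameter at most $\delta\tau(\ell)$ in time and $\delta\ell$ in space. Let $s$ be the infimum of its times and $k$ one of its sites. The variable
\[\Delta=\sup_{u\le\delta\tau(\ell)}|\xi(s+u)-\xi(s)|\]
is independent of $\xi(s)$, and $E\Delta\le C(\delta^{1/3}\ell+1)$ by \eqref{potter} and \eqref{mom}. Nonconstancy on $G$ forces $|m+\xi(s)-k|\le\delta\ell+\Delta$. Since $a(s)\vee1\ge\lambda\ell$, the bound \eqref{conc} yields
\begin{equation}\label{pi}
\pi(G)\le C(\delta^{1/3}+\ell^{-1}),
\end{equation}
where $C$ depends on $\lambda$. With \eqref{interp}, this proves (a).

We claim that for each $\delta\in(0,1]$ the box can be cut into at most $C\delta^{-3}$ cells with $\pi(G)\le C\delta^{1/3}$. If $\delta\ge\ell^{-3}$, use a rectangular grid and \eqref{pi}. If $\delta<\ell^{-3}$, treat each site $k$ separately, and cut time into intervals of length at most $\delta$ on which $[vt]$ is constant. This makes at most $C\ell\tau(\ell)/\delta\le C\ell^4/\delta\le C\delta^{-3}$ cells. On such a cell $f_{t,k}$ can change only if the walk jumps, so $\pi(G)\le\delta$. The claim follows.

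Hence, for some $C_1\ge1$ and all $\delta\in(0,1]$, the class $\mathcal F$ is covered by at most $C_1\delta^{-3}$ brackets of size $C_1\delta^{\sigma/3}W$. By \eqref{env} we may also assume that it is covered by a single bracket of size $C_1W$. This single bracket handles $u\ge C_1W$ and shows that $\nu|f|\le C_1W$. For $u<C_1W$, take $\delta=(u/C_1W)^{3/\sigma}$ to get a cover by at most $(C_1^2W/u)^{9/\sigma}$ $u$-brackets. This proves (b).
\end{proof}

\subsection{Tightness away from time zero}

\begin{lemma}\label{bulk}
Under Assumptions \ref{A1} and \ref{A3}, $M_n$ satisfies \eqref{mod} on $Q=[t_0,T]\times[-S,S]$ for all $0<t_0<T$ and $S>0$.
\end{lemma}

\begin{proof}
Choose $K>(S+2)\vee T^{1/\alpha}$ and $\lambda<t_0^{1/\alpha}/K$. For large $n$, the box $\mathcal B(0,Ka_n,\lambda)$ contains $(nt,[ra_n])$ for all $(t,r)\in Q$. By Assumption \ref{A3} and \eqref{tail}, $W(0,Ka_n)\le Ca_n$.

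Fix $\delta<1/e$. By Lemma \ref{brackets}(a), for large $n$ any two points of $Q$ within distance $\delta$ give functions with $\nu|f-f'|\le C_2\delta^{\sigma/3}a_n$. Here $C_2$ is a large constant independent of $\delta$. Apply Proposition \ref{chain} with $A=C_2a_n$, $V=\delta^{\sigma/3}A$ and $y=\log(1/\delta)$. With probability at least $1-7\delta$, the supremum in \eqref{mod} is at most $C\delta^{\sigma/6}\sqrt{\log(1/\delta)}+o(1)$ as $n\to\infty$.
\end{proof}

\subsection{Tightness near time zero}

\begin{lemma}\label{small}
Under Assumptions \ref{A1} and \ref{A3} and condition \eqref{LL}, for all $S,\eps>0$,
\[\lim_{t_0\to0}\limsup_{n\to\infty}P\Bigl(\sup_{t\le t_0,\ |r|\le S}|M_n(t,r)|>\eps\Bigr)=0.\]
\end{lemma}

\begin{proof}
Let $j_0$ be a large integer. Consider the boxes $\mathcal B(z,\ell_j,1/2)$ with
\[\ell_j=2^{-j}a_n,\qquad j_0\le j\le\log_2a_n,\qquad z\in\ell_j\Z,\quad|z|\le(S+1)a_n.\]
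The smallest $\ell_j$ lies in $[1,2)$, so its boxes reach down to time zero. If $t_0^{1/\alpha}<2^{-j_0}$ and $n$ is large, the boxes therefore cover all points $(nt,[ra_n])$ with $t\le t_0$ and $|r|\le S$. There are at most $Ca_n$ boxes. Put $w_{j,z}=W(z,\ell_j)/a_n$. We need two bounds on these numbers.

First, $\sum_z(1+|m-z|/\ell_j)^{-\theta}$ is bounded uniformly in $m$. For $|m|>2(S+1)a_n$ it is at most $C(a_n/\ell_j)(\ell_j/|m|)^\theta\le C(a_n/|m|)^\theta$. By Assumption \ref{A3} and \eqref{tail},
\begin{equation}\label{wsum}
\sum_zw_{j,z}\le C\qquad\text{for every }j.
\end{equation}

Second, we have
\[w_{j,z}\le Ca_n^{-1}\sum_{i\ge0}2^{-i\theta}\,\eta^n\bigl([z-2^i\ell_j,z+2^i\ell_j]\bigr).\]
For $i\le j/2$, the interval has at most $3\cdot2^{-j/2}a_n$ sites. Its mass is therefore at most $2\bar\omega a_n/\log j$, where $\bar\omega=\omega_n(3\cdot2^{-j_0/2},S+2)$. For $i>j/2$, its mass is at most $C(1+2^{i-j})a_n$. Hence $w_{j,z}\le C(\bar\omega/\log j+2^{-j/2})$. Given $\beta>0$, condition \eqref{LL} now shows that for all large $j_0$, and then all large $n$,
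\begin{equation}\label{wmax}
w_{j,z}\le\beta/\log j\qquad\text{for all }j,z.
\end{equation}

Fix a box and write $w=w_{j,z}$. We may assume $w>0$, since otherwise there are no particles. Let $c_0>0$ be a small constant, and take $\beta=c_0\eps^2/4$. Apply Proposition \ref{chain} and Lemma \ref{brackets}(b) with $f'=0$ and
\[A=V=1\vee C_{1/2}\,wa_n,\qquad y=\min\{c_0\eps^2/w,\ a_n^{1/4}\}\ge1.\]
The resulting bound on $\sup|\G f_{t,k}|$ over the box is $C\sqrt{c_0}\,\eps\sqrt{a_n}+o(\sqrt{a_n})$, uniformly over the boxes. We choose $c_0$ so that this is at most $\eps\sqrt{a_n}$ for large $n$.

The bound fails with probability at most $7\exp(-c_0\eps^2/w)+7\exp(-a_n^{1/4})$. By \eqref{wmax},
\[\exp(-c_0\eps^2/w)\le\frac{2w}{c_0\eps^2}\exp\Bigl(-\frac{c_0\eps^2}{2w}\Bigr)\le\frac{2w}{c_0\eps^2}\,j^{-2}.\]
Sum over the boxes and use \eqref{wsum}. The probability in the lemma is at most
\[C\eps^{-2}j_0^{-1}+Ca_n\exp(-a_n^{1/4}).\]
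Let $n\to\infty$, then $t_0\to0$, and then $j_0\to\infty$.
\end{proof}

Lemmas \ref{bulk} and \ref{small} give \eqref{mod} on $[0,T]\times[-S,S]$. Together with Proposition \ref{fdd}, this proves that \eqref{LL} is sufficient in Theorem \ref{fixed}.

\subsection{Weak convergence}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $E_\xi$ denote expectation over one independent walk, and put
\[U_n(t,r)=E_\xi H_n\Bigl(\frac{[ra_n]-\xi(nt)}{a_n}\Bigr).\]
Taking the conditional expectation in \eqref{Y} gives
\begin{equation}\label{decomp}
Z_n(t,r)=M_n(t,r)+U_n(t,r)-H_n(r).
\end{equation}
This is the familiar separation of dynamical and initial noise, used for example in \cite{BRS}.

\emph{Step 1: the dynamical noise.} Let $\mathcal C_n(K)$ be the set of configurations with $K_n\le K$. Any sequence $\eta^n\in\mathcal C_n(K)$ satisfies Assumption \ref{A3}. For intervals $I\subset[-Sa_n,Sa_n]$ it also satisfies $\eta^n(I)\le C|I|+C_{K,S}\sqrt{a_n}$. Thus
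\[\omega_n(\delta,S)\le C\delta\log\log(1/\delta)+C_{K,S}\,a_n^{-1/2}\log\log a_n\]
for large $n$, and \eqref{LL} holds. So $M_n\Rightarrow\sqrt{\rho_0}\,M$ along every such sequence.

By choosing nearly worst configurations, we see that \eqref{mod} and the convergence of each finite-dimensional characteristic function hold uniformly over $\mathcal C_n(K)$. Now return to random $\eta^n$ and use the tightness of $K_n$. We conclude that $M_n$ satisfies \eqref{mod}, and that its finite-dimensional characteristic functions, conditional on $\eta^n$, converge in probability to those of $\sqrt{\rho_0}\,M$. In particular, $M_n$ is asymptotically independent of $U_n-H_n$, which is a function of $\eta^n$.

\emph{Step 2: sufficiency.} Let $H_n\Rightarrow H$. Every subsequence has a further subsequence along which $(H_n,K_n)$ converges in law. By Skorohod's representation we may assume that, almost surely along it, $H_n\to H$ locally uniformly and $K_n$ is bounded. Then $|H(x)|\le K(1+|x|)^\gamma$ for some finite random $K$.

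If $(t_n,r_n)\to(t,r)$, the variables $([r_na_n]-\xi(nt_n))/a_n$ converge in law to $r-L(t)$ and are bounded in $L^\theta$. Hence $U_n(t_n,r_n)\to P_tH(r)$. This means that $U_n$ converges locally uniformly to the continuous function $P_tH(r)$. Step 1 and \eqref{decomp} now give \eqref{Z}.

\emph{Step 3: the law of $Z$ determines that of $H$.} Gaussian characteristic functions do not vanish, so the law of $Z$ determines the law of the field $F(t,r)=P_tH(r)-H(r)$. Since $\phi$ is smooth and unimodal with finite mean, $\int(1+|x|)|\phi'(x)|\,dx<\infty$. Therefore, as $t\to\infty$,
\[P_tH(r)-P_tH(0)=\int H(-t^{1/\alpha}x)\bigl(\phi(x+rt^{-1/\alpha})-\phi(x)\bigr)\,dx=O\bigl(t^{(\gamma-1)/\alpha}\bigr).\]
Because $\gamma<1$ and $H(0)=0$, we recover $H(r)=\lim_{t\to\infty}(F(t,0)-F(t,r))$.

\emph{Step 4: necessity.} We first show that $U_n(1,\cdot)$ always satisfies \eqref{mod}. Write $u_n(k)=U_n(1,k/a_n)$. It suffices to prove that $u_n(k+j)-u_n(k)\to0$ whenever $\eta^n\in\mathcal C_n(K)$, $k=k_n=O(a_n)$ and $j=j_n=o(a_n)$. We have
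\[|u_n(k+j)-u_n(k)|\le CK\sum_x\bigl|P(X(n)=x+j)-P(X(n)=x)\bigr|\Bigl(1+\frac{|x-nv|}{a_n}\Bigr).\]
Suppose that $j\in d\Z$, and fix $R\ge2$. The terms with $|x-nv|\le Ra_n$ sum to $o(1)$ by \eqref{llt}. The others sum to $O(R^{1-\theta})$ by \eqref{mom}. This settles the case $j\in d\Z$. Since $\eta^n\ge0$ and $\rho^n$ is bounded, $u_n(k+1)\ge u_n(k)-Ca_n^{-1/2}$ for all $k$. A general $j$ is therefore handled by comparison with the two neighboring multiples of $d$.

Now suppose that $Z_n$ converges to a continuous field. By \eqref{decomp} at $t=1$, the processes $H_n$ satisfy \eqref{mod}. As $H_n(0)=0$, they are tight with continuous limit points. By Steps 2 and 3, all limit points have the same law. Hence $H_n$ converges.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{indep}]
(a) Doob's inequality gives \eqref{maxineq}, so Theorem \ref{main} applies. The stated convergence is thus equivalent to $H_n\Rightarrow\sqrt{v_0}\,B$. Because the means are bounded, \eqref{lind} is equivalent to Lindeberg's condition for the summands of $H_n$ on every compact interval.

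If $v_0>0$, Lindeberg's condition implies $H_n\Rightarrow\sqrt{v_0}\,B$ by the invariance principle for triangular arrays \cite{Pr}. Conversely, the summands of $H_n(S)-H_n(-S)$ have variances $O(n^{-1/2})$, with total tending to $2Sv_0$. By Feller's converse theorem, convergence of this sum to $N(0,2Sv_0)$ forces Lindeberg's condition. If $v_0=0$, both statements hold automatically.

(b) Let $t\le T$ and $|r|\le S$, with $T$ an integer, and put $k=[r\sqrt n]$. Up to an error of at most $\rho_0$, the mean $EY_n(t,r)$ is the expected signed sum of $\rho^n-\rho_0$ over the sites between $k$ and $k-\xi(nt)$. Split those sites that lie in $(-w_n+1,w_n]$ into blocks of length $l_n$ and one shorter block. For large $n$, at most $(|\xi(nt)|-w_n/2)^+$ sites lie outside this window. Since $\xi$ is a martingale,
\[|EY_n(t,r)|\le o(n^{-1/4})\,E(|\xi(nT)|+1)+Cl_n+CE\bigl(|\xi(nT)|-w_n/2\bigr)^+.\]
The first two terms are $o(n^{1/4})$. If $w_n=n^{3/4}$, the last term is at most
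\[Cn^{-3/4}E\bigl[\xi(nT)^2;\ |\xi(nT)|>w_n/2\bigr]=o(n^{1/4}),\]
because $\xi(nT)^2/n$ is uniformly integrable.

If $p$ has a moment of order $5/2$, the Fuk--Nagaev inequality \cite{N} gives
\[P(|\xi(nT)|>x)\le Cnx^{-5/2}+2e^{-cx^2/n}.\]
The integral of the right side over $x>\frac12A\sqrt{n\log n}$ is $O(n^{1/4}(\log n)^{-3/4})$ when $A$ is large.
\end{proof}

\section{Proof of the necessity results}\label{sec:nec}

\begin{proof}[\bf Completion of the proof of Theorem \ref{fixed}]
Suppose that \eqref{LL} fails. Then there are $S,\beta>0$ and, along a subsequence, intervals $I_n\subset[-Sa_n,Sa_n]$ such that
\[R_n:=a_n/|I_n|\to\infty,\qquad b_n:=\eta^n(I_n)\ge\beta a_n/\log\log R_n.\]
Pick $k\in I_n$. Put $N=[\frac14\log_2R_n]$ and
\[s_j=2^j\tau(a_nR_n^{-1/2}),\qquad\Delta_j=\sqrt{a_n}\,M_n(s_j/n,k/a_n),\qquad0\le j\le N.\]
Then $a(s_0)=|I_n|R_n^{1/2}\to\infty$, and $s_N/n\le CR_n^{-1/4}\to0$ by \eqref{potter}. Since $R_n\le a_n$, the number $b_n$ grows faster than any power of $N$.

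Let $\mathcal G_j$ be generated by the entire paths of the particles that start outside $I_n$, and by the paths up to time $s_j$ of those that start in $I_n$. Choose $K$ with $P(|\xi(t)|>Ka(t))\le1/4$ for all $t\ge1$. Let $E_j\in\mathcal G_j$ be the event that at least half of the particles from $I_n$ satisfy $|\xi_i(s_j)|\le Ka(s_j)$. By Chebyshev's inequality, $P(E_j^c)\le C/b_n$.

Each such particle has $|m_i+\xi_i(s_j)-k|\le(K+1)a(s_j)$. Recall that $s_{j+1}-s_j=s_j$ and that $L(1)$ has full support. For large $n$, the conditional probability of $\{m_i+\xi_i(s_{j+1})\le k\}$ is therefore bounded away from $0$ and $1$, uniformly in $j$. So on $E_j$, given $\mathcal G_j$, the variable $\Delta_{j+1}$ is a constant plus a sum of independent Bernoulli variables, with total variance at least $c_1b_n$ for some $c_1>0$.

Put $x_n=(c_1b_n\log N)^{1/2}$, and let $\mathcal N$ be standard normal. By the Berry--Esseen theorem, on $E_j$ and for large $n$,
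\[P(|\Delta_{j+1}|\le x_n\mid\mathcal G_j)\le P\bigl(|\mathcal N|\le\sqrt{\log N}\bigr)+Cb_n^{-1/2}\le1-N^{-2/3}.\]
Successive conditioning gives
\[P\Bigl(\max_{1\le j\le N}|\Delta_j|\le x_n\Bigr)\le(1-N^{-2/3})^N+CN/b_n\to0.\]
Since $\log N\sim\log\log R_n$, we have $x_n^2\ge c_1\beta a_n/2$ for large $n$. With probability tending to one, $|M_n(t,k/a_n)|$ thus exceeds $(c_1\beta/2)^{1/2}$ at some time $t\le s_N/n=o(1)$. But $M_n(0,k/a_n)=0$, so \eqref{mod} fails.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{quenched}]
By the ergodic theorem, Assumption \ref{A3} holds almost surely. Let $I$ be an interval in the definition of $\omega_n(\delta,S)$, and put $R=a_n/|I|\ge1/\delta$. Treating the sites with $\eta(m)\le\sqrt R$ separately from the rest, we get
\[\frac{\eta(I)}{a_n}\log\log R\le\frac{\log\log R}{\sqrt R}+\frac1{a_n}\sum_{\substack{|m|\le Sa_n\\ \eta(m)^2>1/\delta}}\eta(m)\log\log\bigl(\eta(m)^2\bigr).\]
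Under \eqref{LlogL}, the last term converges almost surely to
\[2S\,E\bigl[\eta(0)\log\log(\eta(0)^2);\ \eta(0)^2>1/\delta\bigr],\]
which tends to zero with $\delta$. Hence \eqref{LL} holds almost surely.

Now let $\eta$ be i.i.d., and suppose that \eqref{LlogL} fails. By the second Borel--Cantelli lemma, almost surely $\eta(m)\log\log(\eta(m)+16)\ge m$ for infinitely many $m>0$. Since the mean is finite, $\eta(m)/m\to0$. So $\eta(m)\ge m/\log\log m$ infinitely often.

For such $m$, take $I=\{m\}$ and the least $n$ with $a_n\ge m$. Regular variation gives $a_n/m\to1$. Thus $\limsup_n\omega_n(\delta,1)\ge1$ for every $\delta$, and Theorem \ref{fixed} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{iid}]
Corollary \ref{indep} shows that (a) implies (b) and identifies the limit. Clearly (b) implies (c). Assume (c). Then there is $\lambda>0$ such that, with $\lambda_n=\lambda n^{-1/4}$,
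\begin{equation}\label{cf}
\bigl|Ee^{i\lambda_nY_n(1,0)}\bigr|\ge1/2\qquad\text{for all }n.
\end{equation}
We have $Y_n(1,0)=\sum_{m>0}N_m-\sum_{m\le0}N_m$, where the $N_m$ are independent and, given $\eta$, binomial with parameters $\eta(m)$ and $q_m$. Here $q_m=P(\xi(n)\le-m)$ for $m>0$, and $q_m=P(\xi(n)>-m)$ for $m\le0$. Primes will denote independent copies.

Since $|1-q+qe^{iu}|\le1-q(1-q)(1-\cos u)$, the left side of \eqref{cf} is at most
\[\exp\Bigl\{-P(\eta(0)\ge1)(1-\cos\lambda_n)\sum_mq_m(1-q_m)\Bigr\}.\]
The sum equals $\sum_xP(X(n)\le x<X'(n))=\frac12E|X(n)-X'(n)|$. Hence $E|X(n)-X'(n)|\le C\sqrt n$. For some small $u>0$ and all large $n$, it follows that
\[\tfrac12\le E\cos\frac{u(X(n)-X'(n))}{\sqrt n}=\exp\Bigl\{-2n\sum_xp(x)\Bigl(1-\cos\frac{ux}{\sqrt n}\Bigr)\Bigr\}.\]
Fatou's lemma gives $\kappa_2<\infty$.

By the central limit theorem, we now have $q_m\ge c>0$ for $1\le m\le\sqrt n$ and large $n$. From \eqref{cf} and $1-x\le-\log x$,
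\[\sum_mE\bigl[1-\cos\lambda_n(N_m-N_m')\bigr]=\sum_m\bigl(1-|Ee^{i\lambda_nN_m}|^2\bigr)\le\log4.\]
So for some $m_n\in[1,\sqrt n]$, the corresponding term is at most $Cn^{-1/2}$. Along a subsequence $q_{m_n}\to q\ge c$. Then $N_{m_n}$ converges in law to a variable $N$ that is binomial with parameters $\eta(0)$ and $q$, given $\eta(0)$. Fatou's lemma gives $E(N-N')^2<\infty$, and hence $EN^2<\infty$. Finally, $q^2E\eta(0)^2\le EN^2$ by Jensen's inequality. This proves (a).
\end{proof}

It remains to show that the exponent $5/2$ in Corollary \ref{indep}(b) cannot be lowered. Let $2<q<5/2$, and take $p$ symmetric with $\sum_{y>x}p(y)\sim cx^{-q}$. Then $p$ has all moments of order below $q$. Let $\eta^n(m)=\ind\{m\le b_n\}$ with $b_n=[\sqrt n\log n]$. These data satisfy \eqref{block} with $w_n=A\sqrt{n\log n}$ for every $A$, as well as all the other assumptions on the initial data in \cite[Theorem 2.1]{K}.

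The jumps of modulus at least $2b_n$ up to time $n$ are independent of the other jumps. Their number is Poisson with mean of order $nb_n^{-q}=o(1)$. Considering the event that there is exactly one of them, and using symmetry, we get $P(X(n)\le-2b_n)\ge cnb_n^{-q}$. Therefore
\[n^{-1/4}EY_n(1,0)=-n^{-1/4}E(-X(n)-b_n)^+\le-cn^{3/4}b_n^{1-q}\to-\infty.\]
The centered current converges by Corollary \ref{indep}(a), so $n^{-1/4}Y_n(1,0)\to-\infty$ in probability.

\end{document}
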